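\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\allowdisplaybreaks[3]
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\E{{\mathbb E}}
\newcommand\PP{{\mathbb P}}
\newcommand\QQ{{\mathbb Q}}
\newcommand\M{{\mathcal M}}
\newcommand\A{{\mathcal A}}
\newcommand\La{\Lambda}
\newcommand\la{\lambda}
\newcommand\Ga{\Gamma}
\newcommand\ga{\gamma}
\newcommand\eps{\varepsilon}
\newcommand\one{{\mathbf 1}}
\newcommand\bp{\bar\phi}
\newcommand\dd{{\mathsf d}}
\newcommand\ke{k^{(\eps)}}
\DeclareMathOperator\Ent{Ent}
\DeclareMathOperator*\esssup{ess\,sup}

\begin{document}

\title{Vlasov scaling for the Glauber dynamics in continuum: stability is necessary and sufficient}
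\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Vlasov scaling of the continuum Glauber dynamics for bounded pair potentials of either sign with an integrable decreasing majorant. The rescaled correlation functions converge if and only if the potential is stable. For a stable potential, any activity and a Poisson initial state, the $n$-point function is the $n$-fold product of the solution to the kinetic equation, up to a factor $\exp\{O(\eps n^2)\}$. This holds uniformly in the positions and in the volume, as long as that solution stays bounded, and the order $\eps n^2$ is optimal. For superstable potentials all finite times are covered. An example shows that for merely stable potentials the kinetic equation need not admit a bound uniform in the volume.
\end{abstract}

\section{Introduction}

A kinetic equation replaces a large particle system by a single density, and one would like to know for which interactions this is legitimate. We study this question for the Glauber dynamics in continuum, the birth-and-death process associated with a gas with pair potential $\phi$ and activity $z$. In the Vlasov scaling of Finkelshtein, Kondratiev and Kutoviy \cite{FKK10}, these parameters become $\eps\phi$ and $\eps^{-1}z$, and the $n$-point correlation function is multiplied by $\eps^n$. For a Poisson initial state, the rescaled functions $\ke_t$ should converge to products of a solution to
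\begin{equation}\label{V0}
\partial_t\rho_t=-\rho_t+z\exp\{-\phi*\rho_t\}.
\end{equation}

The same authors proved this in \cite{FKK11}. Their main theorem bounds the error by $O(\eps t)$ in a weighted supremum norm. It requires a bounded, integrable, non-negative potential and a smallness condition which implies $z\int\phi<e^{-1}$. The smallness condition was removed by Ovsjannikov's method in \cite{FKKoz,FKO}, at the price of a limited time interval. Other rates and two-component systems are treated in \cite{FKK12,FrK}. To our knowledge, all convergence results for the dynamics considered here assume $\phi\ge0$. This excludes attraction, which produces the liquid--vapour transition in mean-field theory \cite{LeP}.

Positivity is essential to those methods. Without it the birth rate may be exponentially large in the number of neighbours, and the coefficients of the hierarchy for $\ke_t$ grow exponentially with $n$. A large volume contains large fluctuations however small $\eps$ is, and one has to show that they do not start avalanches of births which reach everywhere.

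We show that positivity can be replaced by thermodynamic stability, and by nothing weaker. Let $\phi$ be bounded, with an integrable decreasing majorant. If $\phi$ is stable, then for any activity, and on any finite time interval on which $\rho_t$ is bounded,
\[
e^{-C\eps n^2}\le\frac{\ke_t(x_1,\dots,x_n)}{\rho_t(x_1)\cdots\rho_t(x_n)}\le e^{C\eps n^2},\qquad n\le c/\eps,
\]
uniformly in the volume (Theorem~\ref{main}) and in the thermodynamic limit (Theorem~\ref{infinite}). The exponent is optimal in both $\eps$ and $n$ (Remark~\ref{sharp}). It is a pointwise, relative counterpart of the $n^2/N$ bounds for mean-field systems of $N$ particles, see \cite{PPS}. If $\phi$ is not stable, convergence fails at every positive time, even in a fixed bounded volume (Theorem~\ref{converse}). For superstable potentials $\rho_t$ is bounded on every finite time interval, uniformly in the volume (Proposition~\ref{global}). This last statement is false for some stable potentials (Example~\ref{tree}). The relation to the theorem of \cite{FKK11}, and the questions left open, are discussed in Subsection~\ref{further}.

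The proof works with trajectories instead of the hierarchy. We use the Poisson construction of \cite{GK} and the classical coupling with independent particles \cite{Szn}. The main step is a bound on the attractive field (Proposition~\ref{tail}). It alternates two estimates over short time steps: the coupling controls the cubes of moderate density, and time reversal controls the overcrowded ones. Comparison with a reversible process is a standard device in hydrodynamic limits \cite{KL}. Our way of selecting an overcrowded region is related to Ruelle's in \cite{Rue}, and the initial state is handled by the counting method for greedy lattice animals \cite{CGGK}.

\section{Glauber dynamics with a stable potential}

\subsection{Basic facts and notation}

We write $\Ga$ and $\Ga_0$ for the spaces of locally finite and of finite subsets of $\R^d$. The Lebesgue--Poisson measure $\la$ on $\Ga_0$ equals $\frac1{n!}dx_1\cdots dx_n$ on $n$-point sets. For $e_\la(f,\eta):=\prod_{x\in\eta}f(x)$ one has $\int e_\la(f)\,d\la=\exp\int f\,dx$. The symbol $|\cdot|$ denotes the cardinality of a finite set, or the maximum norm of a vector. We put $Q_i:=i+[0,1)^d$ for $i\in\Z^d$, and $Q_\Delta:=\bigcup_{i\in\Delta}Q_i$.

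Throughout, $\phi:\R^d\to\R$ is an even, bounded, integrable Borel function which does not vanish a.e. Set
\[
\bp:=\sup|\phi|,\qquad E(x,\ga):=\sum_{y\in\ga}\phi(x-y),\qquad U(\eta):=\sum_{\{x,y\}\subset\eta}\phi(x-y).
\]
The potential is called
\begin{itemize}
\item \emph{regular} if $|\phi(x)|\le\Psi(|x|)$ for a bounded non-increasing $\Psi$ such that $\int\Psi(|x|)\,dx<\infty$;
\item \emph{stable} if $U(\eta)\ge-B|\eta|$ for some $B$ and $\la$-a.a.\ $\eta$;
\item \emph{superstable} if $U(\eta)\ge B_0\sum_i|\eta\cap Q_i|^2-B|\eta|$ for some $B_0>0$, $B$ and $\la$-a.a.\ $\eta$.
\end{itemize}

\begin{lemma}\label{copos}
The potential is stable if and only if $\iint\phi(x-y)f(x)f(y)\,dx\,dy\ge0$ for all bounded $f\ge0$ with compact support. In this case $\phi$ can be changed on a null set so that, for every finite non-negative combination $\nu$ of Dirac measures and every $x$,
\begin{equation}\label{sqrt}
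I(\nu):=\iint\phi(y-y')\,\nu(dy)\nu(dy')\ge0,\qquad(\phi*\nu)(x)\ge-\sqrt{\bp\, I(\nu)}.
\end{equation}
In particular, $U(\eta)\ge-\bp|\eta|/2$.
\end{lemma}

\begin{proof}
Let $\phi$ be stable and $\int f=1$. Integrate $U\ge-Bn$ against $f^{\otimes n}$, divide by $n^2$, and let $n\to\infty$. This gives the integral inequality.

Conversely, assume this inequality and let $g_k$ be the uniform probability density on $[-1/k,1/k]^d$. The function $\limsup_k\phi*g_k*g_k$ equals $\phi$ a.e. Taking $f=\nu*g_k$ shows that it satisfies $I(\nu)\ge0$, which implies stability. The second inequality in \eqref{sqrt} follows from $I(\nu+s\delta_x)\ge0$, $s\ge0$.
\end{proof}

This change preserves evenness, the bound $\bp$, regularity and non-negativity, and it does not affect the law of the dynamics. We always use the changed version of a stable potential.

Let $\|\cdot\|$ be the norm of $\ell^1(\Z^d)$. Let $\M$ be the cone of non-negative summable functions on $\Z^d$ which are non-increasing functions of $|i|$. These are the sums $\sum_rc_r\pi_r$, where $c_r\ge0$ is summable and $\pi_r$ is the uniform probability on $\{|i|\le r\}$. Since $\pi_r*\pi_{r'}\le2^d\pi_{r+r'}$, for every $\psi\in\M$
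\begin{equation}\label{major}
\psi^{*n}\text{ has a majorant in $\M$ of norm at most }(2^d\|\psi\|)^n.
\end{equation}
For a regular potential we fix $\psi\in\M$ such that $\psi_0\ge1$ and $|\phi(x-y)|\le\psi_{i-j}$ for $x\in Q_i$, $y\in Q_j$.

We need two facts about a Poisson process $\Pi$ with $\sigma$-finite intensity $\vartheta$. The first is the Mecke formula \cite[Theorem~4.4]{LaP}: for $F\ge0$,
\begin{equation}\label{mecke}
\E\sum_{\substack{p_1,\dots,p_n\in\Pi\\ \text{distinct}}}F(p,\Pi)=\int\E F\bigl(p,\Pi\cup\{p_1,\dots,p_n\}\bigr)\,\vartheta^{\otimes n}(dp).
\end{equation}
The second is a deviation inequality.

\begin{lemma}[{\cite[Proposition~3.1]{Wu}}]\label{wu}
Let $F=F(\Pi)$ be integrable and $\nabla_pF:=F(\Pi\cup p)-F(\Pi)$. If $|\nabla_pF|\le A_1$ and $\int|\nabla_pF|^2\vartheta(dp)\le A_2$, then
\[
\PP(F-\E F>y)\le\exp\Bigl\{-\frac y{2A_1}\ln\Bigl(1+\frac{A_1y}{A_2}\Bigr)\Bigr\},\qquad y>0.
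\]
\end{lemma}

\subsection{Non-equilibrium dynamics in a bounded volume}

Let $\eps\in(0,1]$, $T>0$, and let $\La\subset\R^d$ be a bounded Borel set. Let $\rho_0(x)$ and $a_t(x)$, $t\le T$, be bounded non-negative Borel functions vanishing for $x\notin\La$. We consider the process $\ga_t$ which starts from the Poisson state with intensity $\eps^{-1}\rho_0$ and has the generator
\begin{align}\label{gen}
(L_\eps F)(\ga)={}&\sum_{x\in\ga}\bigl[F(\ga\setminus x)-F(\ga)\bigr]\\
&+\eps^{-1}\int a_t(x)e^{-\eps E(x,\ga)}\bigl[F(\ga\cup x)-F(\ga)\bigr]dx.\nonumber
\end{align}
The basic case is $a=z\one_\La$. A variable activity allows for boundary conditions and will be needed in the proof. With $\ga_{0-}:=\ga_0$, put
\[
V_t(x):=\eps E(x,\ga_{t-}),\qquad b_t(x):=a_t(x)e^{-V_t(x)}.
\]

We build the process from a Poisson process $\Pi$ of \emph{candidates} $(x,s,u,\ell)\in\La\times[0,T]\times\R_+^2$ with intensity
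\[
\eps^{-1}dx\,\bigl[\rho_0(x)\delta_0(ds)\delta_0(du)+ds\,du\bigr]e^{-\ell}d\ell.
\]
A candidate is accepted if $u\le b_s(x)$. It then gives a particle at $x$ during $[s,s+\ell)$. This defines $\ga_t$ until the jumps accumulate; after such an explosion we set $|\ga_t|=\infty$.

For stable $\phi$ there is no explosion. Indeed, $F(\ga):=\eps U(\ga)+(\bp+1)|\ga|$ dominates $|\ga|$. The death part of $L_\eps F$ is $-2\eps U-(\bp+1)|\ga|\le0$. The birth part is bounded above, because $y\mapsto(y+\bp+1)e^{-y}$ is. By Dynkin's formula, the probability of reaching $N$ particles before time $T$ is $O(1/N)$.

\section{Vlasov-type scaling}

\subsection{Description of scaling}

The rescaled correlation function $\ke_t$ is defined by
\[
\E\sum_{\eta\subset\ga_t}\eps^{|\eta|}F(\eta)=\int_{\Ga_0}F(\eta)\ke_t(\eta)\,d\la(\eta),\qquad F\ge0.
\]
Thus $\ke_0=e_\la(\rho_0)$. The Vlasov-type equation for the activity $a$ is
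\begin{equation}\label{V}
\rho_t=e^{-t}\rho_0+\int_0^te^{-(t-s)}\bar b_s\,ds,\qquad\bar b_s:=a_se^{-v_s},\quad v_s:=\phi*\rho_s.
\end{equation}
Its nonlinearity is Lipschitz on bounded subsets of $L^\infty$. Hence it has a unique local solution, which is non-negative and continues as long as it is bounded. This is also true for unbounded $\La$.

Let $R\ge1$. We call the data $(\La,a,\rho_0)$, with $\La$ bounded, \emph{$(R,T)$-admissible} if the solution exists on $[0,T]$ and
\[
R^{-1}\le a_t(x)\le R,\qquad\rho_t(x)\le R,\qquad x\in\La,\ t\le T.
\]
In Subsections~\ref{apriori} and~\ref{conv} the data are $(R,T)$-admissible. There, positive constants $C,c,\dots$ depend only on $d,\phi,R,T$ unless stated otherwise, and so does the meaning of ``small $\eps$''. Nothing depends on $\La$.

Accepting a candidate when $u\le\bar b_s(x)$ gives a second process $\bar\ga_t$ on the same probability space. Its accepted candidates form a Poisson process, and $\bar\ga_t$ is Poisson with intensity $\eps^{-1}\rho_t$. Put $\bar V_t(x):=\eps E(x,\bar\ga_{t-})$. A candidate accepted by exactly one of the two processes is called a \emph{discrepancy}. There are none at time $0$, and they appear with intensity $\eps^{-1}|b_s(x)-\bar b_s(x)|\,dx\,ds$.

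\subsection{An a priori bound for the attractive field}\label{apriori}

In this subsection $\phi$ is regular and stable. Let $m_i(t)$ be $\eps$ times the number of particles of $\ga$ which have been present in $Q_i$ at some moment of $[0,t]$. Put
\[
R_1:=R(1+T),\quad H:=\|\psi\|(R_1+3)+1,\quad X_i(t):=m_i(t)\one_{\{m_i(t)>R_1+3\}}.
\]
Both $m_i$ and $X_i$ are non-decreasing in $t$. The first lemma says that excess mass is caused either by overcrowded cubes or by a small noise.

\begin{lemma}\label{lip}
There are a deterministic $G\in\M$, $G\ge\psi$, depending only on $d,\phi,R,T$, and random variables $Z_i\ge0$ such that
\begin{equation}\label{lipineq}
m_i(0)\le R_1+Z_i,\qquad m_i(t)\le R_1+(G*X(t))_i+Z_i
\end{equation}
for all $i$ and $t\le T$. For each $\delta>0$ there is $c_\delta>0$ such that, for small $\eps$ (depending on $\delta$), all $N\ge1$ and all $A\subset\Z^d$ with $|A|\le N$,
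\begin{equation}\label{noise}
\PP\Bigl(\sum_{i\in A}Z_i>\delta N\Bigr)\le2e^{-c_\delta N/\eps}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\bar m_i$ be the analogue of $m_i(T)$ for $\bar\ga$. Since $\rho_0+\int_0^T\bar b_s\,ds=\rho_T+\int_0^T\rho_s\,ds$, we have $\E\bar m_i\le R_1$. Let $\dd_i(t)$ be $\eps$ times the number of discrepancies in $Q_i\times[0,t]$. Put
\begin{align*}
\xi_i&:=\sup_{t\le T}\Bigl(\dd_i(t)-2\int_0^t\!\!\int_{Q_i}|b_s-\bar b_s|\,dx\,ds\Bigr),\\
\chi_i&:=(\bar m_i-R_1)^++\int_0^T\!\!\int_{Q_i\cap\La}|\bar V_s-v_s|\,dx\,ds.
\end{align*}

If $(\psi*X(t))_i\le1$, then $|V_s|\le H$ on $Q_i$ for $s\le t$. Hence, on $Q_i\cap\La$,
\[
|b_s-\bar b_s|\le C|V_s-v_s|\le C(\psi*\dd(s))_i+C|\bar V_s-v_s|.
\]
If $(\psi*X(t))_i>1$, then
\[
\dd_i(t)\le m_i(t)+\bar m_i\le X_i(t)+2R_1+3+\chi_i\le C(\psi*X(t))_i+\chi_i.
\]
So in all cases
\[
\dd(t)\le C\bigl(\psi*X(t)+\xi+\chi\bigr)+C\int_0^t\psi*\dd(s)\,ds.
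\]
The function $\dd$ is a.s.\ bounded and $X$ is non-decreasing. Iterating and using \eqref{major}, we get $\dd(t)\le G'*(X(t)+\xi+\chi)$ with some $G'\in\M$. Since $m_i(t)\le R_1+\chi_i+\dd_i(t)$ and $\dd(0)=0$, the inequalities \eqref{lipineq} hold with $G:=G'+\psi$ and $Z:=G*(\xi+\chi)$.

Next, $\sum_{i\in A}Z_i=\|G\|\sum_jw_j(\xi_j+\chi_j)$, where $w:=G*\one_A/\|G\|$ satisfies $0\le w\le1$ and $\|w\|\le N$. If $\mathcal N$ is a counting process with continuous compensator $\mathcal C$, then $e^{\mathcal N-2\mathcal C}$ is a supermartingale, because $e-1\le2$. Apply this to the sum of the processes $\dd_j/\eps$ over a finite set $J$, the $j$-th being stopped when the expression defining $\xi_j$ first exceeds $y_j\ge0$. We obtain
\[
\PP(\xi_j>y_j\text{ for all }j\in J)\le\exp\Bigl\{-\eps^{-1}\sum_{j\in J}y_j\Bigr\}.
\]
Writing $e^{\theta\xi}=1+\int_0^\infty\theta e^{\theta y}\one_{\{\xi>y\}}dy$ and expanding the product gives
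\[
\E\exp\Bigl\{\frac1{2\eps}\sum_jw_j\xi_j\Bigr\}\le\prod_j(1-w_j/2)^{-1}\le e^N.
\]
By Markov's inequality, this settles the contribution of $\xi$ to \eqref{noise}.

Finally, $F:=\sum_jw_j\chi_j$ is a functional of the Poisson process of candidates accepted by $\bar\ga$. The intensity of this process has mass at most $R_1/\eps$ over each cube. The variances of $\bar m_j$ and $\bar V_s(x)$ are at most $C\eps$, so $\E F\le C\sqrt\eps N$. Adding a candidate in $Q_j$ changes $F$ by at most $\eps(w_j+T(\psi*w)_j)$. Lemma~\ref{wu} with $A_1=C\eps$ and $A_2=C\eps N$ completes the proof.
\end{proof}

The second lemma controls a set of cubes in which the birth rate may be arbitrarily large. For finite $\Delta\subset\Z^d$ put
\[
W_t(\Delta):=\frac{\eps^2}2\sum_{x,y\in\ga_t\cap Q_\Delta}\phi(x-y).
\]
The diagonal is included, so $W_t(\Delta)\ge0$ by \eqref{sqrt}. Let $\Omega(\Delta,t)$ be the event that $\sum_{j\notin\Delta}\psi_{i-j}m_j(t)\le H$ for all $i\in\Delta$.

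\begin{lemma}\label{rev}
Let $0<\tau\le1$, $0\le t'\le t\le T$, $t-t'\le\tau$, and
\[
S(\Delta,t',t):=\sum_{i\in\Delta}m_i(t)+\ln\frac1\tau\sum_{i\in\Delta}\bigl(m_i(t)-m_i(t')\bigr)+W_t(\Delta).
\]
There is a constant $C_0$, independent of $\tau$, such that for all $y\ge0$
\[
\PP\bigl(\Omega(\Delta,t)\cap\{S(\Delta,t',t)>6W_0(\Delta)+C_0|\Delta|+y\}\bigr)\le e^{-y/(6\eps)}.
\]
\end{lemma}

\begin{proof}
A trajectory on $[0,t]$ is a finite set of particles, each with a position, a birth time (possibly $0$) and a death time (possibly ``alive at $t$''). As reference measure take the Lebesgue--Poisson measure on such sets, built from Lebesgue measure in each variable with unit atoms at the two exceptional values. It is the product of the corresponding measures for the part $\omega$ of the trajectory in $O:=\La\cap Q_\Delta$ and the part $\omega'$ in $\La\setminus O$. The law of the process has density $p(\omega|\omega')p'(\omega'|\omega)$, where
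\begin{align*}
p(\omega|\omega')={}&e^{-\eps^{-1}\int_O\rho_0}\,e_\la(\eps^{-1}\rho_0,\omega_0)\prod_{\text{births }(x,s)\text{ of }\omega}\frac{b_s(x)}\eps\\
&\times\exp\Bigl\{-\int_0^t\Bigl(|\omega_s|+\frac1\eps\int_Ob_s\,dx\Bigr)ds\Bigr\}
\end{align*}
and $p'$ is the same expression for $\La\setminus O$. For fixed $\omega$, the function $p'(\cdot|\omega)$ is the density of a birth-and-death process in a given external field. So its integral is at most $1$.

Put $z_0:=R^{-1}e^{-H}$, $K:=z_0^{-2}$ and $b^0_s(x):=z_0e^{-\eps E(x,\omega_{s-})}$. On $\Omega(\Delta,t)$ we have $b^0_s\le b_s\le Kb^0_s$ in $O$. Also $\rho_0\le Kz_0$. Therefore, on this event,
\[
p(\omega|\omega')\le K^{\mathcal N}e^{\eps U(\omega_0)}q(\omega).
\]
Here $\mathcal N$ is the total number of particles of $\omega$, and $q$ is the density of the path measure $\QQ$ of the Glauber dynamics in $O$ with the constant activity $z_0$ and the initial measure
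\[
g(d\eta):=(z_0/\eps)^{|\eta|}e^{-\eps U(\eta)}d\la(\eta),\qquad\eta\subset O.
\]
By stability $g$ is finite, and $g(e^{\theta|\cdot|})\le\exp\{e^{\theta+\bp}|\Delta|/\eps\}$. By detailed balance, $\QQ$ is stationary and invariant under time reversal.

Consequently, the number $\mathcal B_I$ of births in a time interval $I$ of length $\ell$ has the same distribution under $\QQ$ as the number $\mathcal D_I$ of deaths in $I$. Deaths have intensity $|\omega_s|$. So for $\theta\ge0$ the $\QQ$-integral of $\exp\{2\theta\mathcal D_I-e^{2\theta}\int_I|\omega_s|ds\}$ is at most $g(1)$. The Cauchy--Schwarz inequality, Jensen's inequality in $s$, and stationarity give
\begin{equation}\label{births}
\QQ(e^{\theta\mathcal B_I})\le g(1)^{1/2}g\bigl(e^{\ell e^{2\theta}|\cdot|}\bigr)^{1/2}\le\exp\bigl\{e^{\ell e^{2\theta}+\bp}|\Delta|/\eps\bigr\}.
\end{equation}

We have $\eps U(\omega_s)\le W_s(\Delta)/\eps\le\eps U(\omega_s)+\bp\mathcal N$. Write $S=S(\Delta,t',t)$ and $K_1:=Ke^{1+\bp}$. By H\"older's inequality,
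\[
\E\bigl[\one_{\Omega(\Delta,t)}e^{(S-6W_0(\Delta))/(6\eps)}\bigr]\le\Bigl[\QQ(K_1^{3\mathcal N})\,\QQ\bigl(\tau^{-\mathcal B_{(t',t]}/2}\bigr)\,\QQ\bigl(e^{\eps U(\omega_t)/2}\bigr)\Bigr]^{1/3}.
\]
Each of the three factors is at most $e^{C|\Delta|/\eps}$, with $C$ independent of $\tau$. For the first, use $\mathcal N=|\omega_0|+\mathcal B_{(0,t]}$, the Cauchy--Schwarz inequality and \eqref{births}. For the second, use \eqref{births} with $e^{2\theta}=1/\tau$, so that $\ell e^{2\theta}\le1$. The third equals $g(e^{\eps U/2})$ and is bounded by stability. Markov's inequality finishes the proof.
\end{proof}

The initial energy is quadratic in the Poisson masses and needs a separate estimate. Call $i,j\in\Z^d$ adjacent if $|i-j|=1$. Let $\A_N$ be the family of connected sets which contain $0$ and have at most $N$ points. Walking around a spanning tree shows that each of them is the range of a path from $0$ with at most $2N$ steps. In particular, $|\A_N|\le C^N$.

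\begin{lemma}\label{animal}
Let $Y_i:=m_i(0)^2\one_{\{m_i(0)>2eR\}}$ and $\delta\in(0,1)$. There is $c_\delta>0$ such that, for small $\eps$ (depending on $\delta$) and all $N\ge1$,
\[
\PP\Bigl(\max_{A\in\A_N}\sum_{i\in A}Y_i>\delta N\Bigr)\le e^{-c_\delta\sqrt N/\eps}.
\]
\end{lemma}

\begin{proof}
For $l\ge1$ put $h_l:=2^leR$ and $g_l:=lh_l$. The variables $m_i(0)$ are independent, and the Poisson tail bound gives
\[
\PP(m_i(0)>h_l)\le(eR/h_l)^{h_l/\eps}=2^{-g_l/\eps}.
\]
We have $Y_i\le\sum_l4h_l^2\one_{\{m_i(0)>h_l\}}$ and $\sum_ll^{-2}<2$. So if $\sum_{i\in A}Y_i>\delta N$, then for some $l$ the set $A$ contains $q=q_l:=\lceil\delta N/(8g_l^2)\rceil\le N$ distinct points with $m_i(0)>h_l$. They can be ordered so that $\sum_{r=1}^q|i_r-i_{r-1}|\le2N$, where $i_0=0$. The number of such sequences is at most
\[
e^{2q}\Bigl(\sum_{i\in\Z^d}e^{-q|i|/N}\Bigr)^q\le(CN/q)^{dq}\le(8Cg_l^2/\delta)^{dq}\le2^{qg_l/(2\eps)},
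\]
where the last step holds for all $l$ once $\eps$ is small. The probability in question is thus at most $\sum_l2^{-q_lg_l/(2\eps)}$. It remains to note that
\[
q_lg_l\ge\max\Bigl\{g_l,\frac{\delta N}{8g_l}\Bigr\}\ge\frac12\Bigl(g_l+\sqrt{\delta N/8}\Bigr).\qedhere
\]
\end{proof}

\begin{proposition}\label{tail}
There are $s_0,c_0>0$ such that, for small $\eps$,
\begin{equation}\label{tailest}
\PP\bigl(V_t(x)<-s\bigr)\le e^{-c_0s/\eps},\qquad s\ge s_0,\ x\in\R^d,\ t\le T.
\end{equation}
\end{proposition}

\begin{proof}
After a translation we may assume that $x\in Q_0$. The constants $\tau,\delta\in(0,1)$ will be chosen below, in this order. Put $M:=\lceil T/\tau\rceil$ and $t_k:=kt/M$ for $0\le k\le M$. Let $\mathcal G_N$ be the event that, for every $A\in\A_N$,
\begin{enumerate}
\item[(i)] $\sum_{i\in A}Z_i\le\delta N$ and $\sum_{i\in A}Y_i\le\delta N$;
\item[(ii)] $S(\Delta,t_{k-1},t_k)\le6W_0(\Delta)+C_0|\Delta|+\delta N$ for all $\Delta\subset A$ and $1\le k\le M$ for which $\Omega(\Delta,t_k)$ occurs.
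\end{enumerate}
Lemmas~\ref{lip}--\ref{animal} and a union bound give $\PP(\mathcal G_N^c)\le Ce^{-c\sqrt N/\eps}$ for small $\eps$, with constants depending on $\tau$ and $\delta$. Since $W_0(\Delta)\le\frac12\|\psi\|\sum_{i\in\Delta}m_i(0)^2$, condition (i) shows that the right-hand side in (ii) is at most $C_1(|\Delta|+\delta N)$, where $C_1$ does not depend on $\tau$ or $\delta$. We fix $\tau:=e^{-2C_1}$.

Let $\kappa:=1/\|G\|\le1$. Among the finite connected sets containing $0$, let $A$ maximize $\sum_{i\in A}(X_i(t)-\kappa)$. A maximizer exists because $X(t)$ has finite support. Comparing $A$ with $\{0\}$ gives
\begin{equation}\label{heavy}
\sum_{i\in A}X_i(t)\ge\kappa(|A|-1).
\end{equation}
For $i\in A$, comparing $A$ with $A\cup\{j:|j-i|\le r\}$ gives $(\pi_r*(\one_{A^c}X(t)))_i\le\kappa$ for all $r$. Since $G\in\M$ and $X$ is non-decreasing,
\begin{equation}\label{outside}
\bigl(G*(\one_{A^c}X(t_k))\bigr)_i\le1,\qquad i\in A,\ 0\le k\le M.
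\end{equation}
Put $\Delta_k:=\{i\in A:X_i(t_k)>0\}$. By \eqref{outside} and $\psi\le G$,
\begin{equation}\label{extfield}
\sum_{j\notin\Delta_k}\psi_{i-j}m_j(t_k)\le H,\qquad i\in A.
\end{equation}
In particular, $\Omega(\Delta_k,t_k)$ occurs.

Suppose that $|A|\le N$ and that $\mathcal G_N$ occurs. Put
\[
S_k:=S(\Delta_k,t_{k-1},t_k),\qquad y_k:=\bigl|\{i\in A:m_i(t_k)>R_1+2\}\bigr|.
\]
Then $S_k\le C_1(|\Delta_k|+\delta N)$. A cube of $\Delta_k$ which is not counted in $y_{k-1}$ gains mass at least $1$ during $(t_{k-1},t_k]$. Hence, by the choice of $\tau$,
\[
|\Delta_k|\le y_{k-1}+\frac{S_k}{2C_1}\le y_{k-1}+\frac12(|\Delta_k|+\delta N).
\]
It follows that
\begin{equation}\label{step1}
S_k\le2C_1(y_{k-1}+\delta N).
\end{equation}
On the other hand, if $i$ is counted in $y_k$, then $(G*(\one_AX(t_k)))_i+Z_i>1$ by \eqref{lipineq} and \eqref{outside}. For $k=0$ we even have $Z_i>1$. Summing over $i$, and using $\sum_{i\in A}X_i(t_k)\le S_k$, we get
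\begin{equation}\label{step2}
y_0\le\delta N,\qquad y_k\le\|G\|S_k+\delta N\quad(k\ge1).
\end{equation}
Iteration of \eqref{step1} and \eqref{step2} gives $S_M\le C_2\delta N$ with $C_2$ independent of $\delta$. We fix $\delta$ so that $C_2\delta<\kappa/2$. Then
\begin{equation}\label{light}
\sum_{i\in A}X_i(t)+W_t(\Delta_M)\le S_M<\kappa N/2.
\end{equation}

Now let $N\ge2$, and suppose that $\mathcal G_{N'}$ occurs for all $N'\ge N$. If $|A|\ge N$, then \eqref{light} with $|A|$ in place of $N$ contradicts \eqref{heavy}. So $|A|<N$, and \eqref{light} gives $W_t(\Delta_M)\le N$. By \eqref{sqrt}, the particles in $Q_{\Delta_M}$ contribute at least $-\sqrt{2\bp N}$ to $\eps E(x,\ga_t)$. By \eqref{extfield} with $i=0$, the other particles contribute at least $-H$. Since $\ga_{t-}=\ga_t$ a.s., for small $\eps$
\[
\PP\Bigl(V_t(x)<-H-\sqrt{2\bp N}\Bigr)\le\sum_{N'\ge N}\PP(\mathcal G_{N'}^c)\le e^{-c\sqrt N/\eps}.
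\]
This implies \eqref{tailest}.
\end{proof}

\subsection{Convergence of the correlation functions}\label{conv}

For $\phi\ge0$ the bound \eqref{tailest} is trivial and needs no regularity. We therefore assume that
\begin{equation}\label{hyp}
\text{$\phi$ is regular and stable, or $\phi\ge0$.}
\end{equation}

\begin{proposition}\label{fluct}
Let $D_t(x):=V_t(x)-v_t(x)$. For small $\eps$, all $x\in\R^d$, $t\le T$ and $1\le\theta\le c/\eps$,
\[
|\E D_t(x)|\le C\eps,\qquad\E e^{-\theta D_t(x)}\le e^{C\eps\theta^2}.
\]
\end{proposition}

\begin{proof}
We may assume that $c_0\le1$ and $s_0\ge R\int|\phi|$, so that $|v_t|\le s_0$. Let $1\le p\le c_0/(2\eps)$, and write $\|\cdot\|_p$ for the norm of $L^p(\PP)$. By \eqref{tailest},
\[
\bigl\|e^{-V_s(y)}\one_{\{V_s(y)<-s_0\}}\bigr\|_p\le2e^{-c/(\eps p)}\le C\eps p.
\]
Therefore
\begin{equation}\label{bp}
\|b_s(y)\|_p\le C,\qquad\|b_s(y)-\bar b_s(y)\|_p\le C\|D_s(y)\|_p+C\eps p.
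\end{equation}
Let $\xi$ be the sum of $\eps|\phi(x-y)|$ over the positions $y$ of the discrepancies up to time $t$, minus $2\int_0^t(|\phi|*|b_s-\bar b_s|)(x)\,ds$. Then
\[
|D_t(x)|\le|\bar V_t(x)-v_t(x)|+\xi^++2\int_0^t\bigl(|\phi|*|b_s-\bar b_s|\bigr)(x)\,ds.
\]
Since $e^u-1\le2u$ on $[0,1]$, the exponential supermartingale gives $\E e^{\xi/(\eps\bp)}\le1$. Hence $\|\xi^+\|_p\le C\eps p$. The Laplace transform of the Poisson measure gives $\E e^{\sigma(\bar V_t(x)-v_t(x))}\le e^{C\eps\sigma^2}$ for $|\sigma|\le1/\eps$. Taking $\sigma=\pm\sqrt{p/\eps}$, we get $\|\bar V_t(x)-v_t(x)\|_p\le C\sqrt{\eps p}$. The first bound in \eqref{bp} now shows that $\|D_t(x)\|_p$ is bounded in $t$ and $x$. The second one and Gronwall's lemma give
\begin{equation}\label{Dp}
\|D_t(x)\|_p\le C\sqrt{\eps p}.
\end{equation}

Write $D=D_t(x)$. We claim that
\[
\PP(D<-u)\le3\exp\{-c_1\min(u,u^2)/\eps\},\qquad u\ge0.
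\]
For $u$ below a small constant, use \eqref{Dp} and Markov's inequality with $p$ a small multiple of $u^2/\eps$; the claim is trivial if this $p$ is less than $1$. For $u\ge2s_0$ use \eqref{tailest}. In between use monotonicity in $u$.

For $\theta\le c_1/(4\eps)$ we have $2\theta u\le\frac{c_1}{2\eps}\min(u,u^2)+C\eps\theta^2$. Hence $\E e^{2\theta D^-}\le4e^{C\eps\theta^2}$. By Taylor's formula and \eqref{Dp} with $p=4$,
\begin{equation}\label{taylor}
0\le\E\bigl(e^{-\theta D}-1+\theta D\bigr)\le\theta^2\,\E\bigl(D^2e^{\theta D^-}\bigr)\le C\eps\theta^2e^{C\eps\theta^2}.
\end{equation}
Finally, the construction of $\ga_t$ and \eqref{V} give
\[
\E D_t=\int_0^te^{-(t-s)}\,\phi*\bigl(\bar b_s\,\E(e^{-D_s}-1)\bigr)ds.
\]
By \eqref{taylor} with $\theta=1$ and Gronwall's lemma, $|\E D_t(x)|\le C\eps$. Inserting this into \eqref{taylor} proves the second assertion.
\end{proof}

We can now prove the main result.

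\begin{theorem}\label{main}
Assume \eqref{hyp}, and let $R\ge1$, $T>0$. There are $C,c>0$, depending only on $d,\phi,R,T$, such that for all $(R,T)$-admissible data, all $\eps\in(0,1]$ and all $t\le T$,
\begin{equation}\label{mainest}
e^{-C\eps|\eta|^2}e_\la(\rho_t,\eta)\le\ke_t(\eta)\le e^{C\eps|\eta|^2}e_\la(\rho_t,\eta)
\end{equation}
for $\la$-a.a.\ $\eta$ with $|\eta|\le c/\eps$.
\end{theorem}

\begin{proof}
It is enough to consider $\eta=\{x_1,\dots,x_n\}\subset\La$ with $n\ge1$. The condition $n\le c/\eps$ then makes $\eps$ small. For birth times $s_1,\dots,s_n\in[0,t]$ put
\[
h_s(y):=\eps\sum_{j:\,s_j<s}\phi(y-x_j),\qquad a':=ae^{-h}.
\]
Let $\ga'$ be the process built from $\Pi$ with the activity $a'$, and let $V'$ be its field.

Add the candidates $(x_j,s_j,u_j,\ell_j)$ to $\Pi$. As long as none of them has been rejected or has died, the other particles evolve exactly as $\ga'$. Going through the $s_j$ in chronological order, we see that all the added candidates are accepted and alive at time $t$ if and only if $\ell_j>t-s_j$ for all $j$ and
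\[
u_j\le a'_{s_j}(x_j)\exp\{-V'_{s_j}(x_j)\}\quad\text{whenever }s_j>0.
\]
We apply \eqref{mecke} and integrate over $u_j$ and $\ell_j$. This gives
\begin{equation}\label{repr}
\ke_t(\eta)=\int_{[0,t]^n}\E\exp\Bigl\{-\sum_{j:\,s_j>0}(V'+h-v)_{s_j}(x_j)\Bigr\}\prod_{j=1}^n\sigma_{x_j}(ds_j),
\end{equation}
where $\sigma_x(ds):=e^{-(t-s)}[\rho_0(x)\delta_0(ds)+\bar b_s(x)ds]$. By \eqref{V}, the mass of $\sigma_x$ on $[0,t]$ is $\rho_t(x)$. It remains to show that the expectation in \eqref{repr} lies between $e^{-C\eps n^2}$ and $e^{C\eps n^2}$.

We have $|h|\le\bp\eps n$. Let $\rho'$ solve \eqref{V} with the activity $a'$. As long as $\rho'\le2R$, Gronwall's lemma gives $|\rho'_s-\rho_s|\le C\eps n$. So if $\eps n\le c$ with $c$ small, this bound holds on all of $[0,T]$, and $(\La,a',\rho_0)$ is $(2R,T)$-admissible. With $D':=V'-\phi*\rho'$ we then have
\[
|V'+h-v-D'|\le C\eps n.
\]
Apply Proposition~\ref{fluct} to $D'$. Jensen's inequality and the bound on $\E D'$ give the lower estimate. H\"older's inequality and the exponential bound, with $\theta$ equal to the number of positive $s_j$, give the upper one.
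\end{proof}

\subsection{Necessity of stability}

\begin{theorem}\label{converse}
Suppose that $\phi$ is not stable. Let $\La$ be a sufficiently large cube and $a=z\one_\La$. Then for any $z>0$, any $\rho_0$ and any $t>0$ there is $p\in\mathbb N$ such that
\[
\E(\eps|\ga_t|)^p\to\infty,\qquad\eps\to0.
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{copos} there is a bounded probability density $f$, supported in $\La$, such that $\iint\phi(x-y)f(x)f(y)\,dx\,dy=-\alpha<0$. We show that a seed with this profile, which has probability at least $e^{-C/\eps}$, grows to $e^{c/\eps}$ particles. In this proof constants may depend on all the data, but not on $\eps$.

Let $\mathsf m$ be the normalized Lebesgue measure on $\La$, and let $\Ent$ denote the entropy relative to $\mathsf m$. We write $\langle q,g\rangle:=\int g\,dq$ and use the formula
\begin{equation}\label{DV}
\ln\int e^g\,d\mathsf m=\max_q\bigl(\langle q,g\rangle-\Ent(q)\bigr).
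\end{equation}
The maximum is over probability measures and is attained at $q\propto e^g\mathsf m$.

Let $n_0:=\lceil K/\eps\rceil$ with a large constant $K$. Until $K$ is fixed, the other constants do not depend on it. Draw points $x_0,x_1,\dots$ successively, $x_k$ having the conditional law $q_k$. Here $q_k:=f\,dx$ for $k<n_0$, and $q_k\propto e^{-\Phi_k}\mathsf m$ for $k\ge n_0$, where
\[
\Phi_k:=\eps\sum_{j<k}\phi(\cdot-x_j),\qquad\tilde\Phi_k:=\eps\sum_{j<k}\phi*q_j.
\]
By Hoeffding's lemma, the two sequences $e^{-9\eps^2\bp^2k/2}\int e^{\pm3(\Phi_k-\tilde\Phi_k)}d\mathsf m$ are supermartingales. With probability at least $1/2$ both stay below $4$, and we work on this event. By \eqref{DV}, for all $q$ and $k$,
\begin{equation}\label{entr}
|\langle q,\Phi_k-\tilde\Phi_k\rangle|\le\tfrac13\Ent(q)+e_k,\qquad e_k:=1+\tfrac32\eps^2\bp^2k.
\end{equation}

Put $l_k:=-\langle q_k,\Phi_k\rangle-\Ent(q_k)$ and $\Sigma_n:=\sum_{k<n}l_k$. Fix $n\ge n_0$, so that $l_n=\ln\int e^{-\Phi_n}d\mathsf m$. Let $\bar q$ and $\bar H$ be the averages of $q_k$ and of $\Ent(q_k)$ over $k<n$. By convexity $\Ent(\bar q)\le\bar H$. So \eqref{DV} and \eqref{entr} give
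\[
l_n\ge-\langle\bar q,\tilde\Phi_n\rangle-\tfrac43\bar H-e_n.
\]
Since $\phi$ is even, and by \eqref{entr} again,
\[
\langle\bar q,\tilde\Phi_n\rangle\le\frac2n\sum_{k<n}\langle q_k,\tilde\Phi_k\rangle+\eps\bp\le-\frac2n\Sigma_n-\tfrac43\bar H+2e_n+\eps\bp.
\]
The entropies cancel, and we get
\begin{equation}\label{rec}
l_n\ge\frac2n\Sigma_n-C(1+\eps^2n),\qquad n\ge n_0.
\end{equation}
Thus $\Sigma_n/(n(n+1))$ decreases by at most $C(1+\eps^2n)/((n+1)(n+2))$ in step $n$. For $k<n_0$ and small $\eps$, \eqref{entr} gives $l_k\ge\eps\alpha k-C$. Hence
\[
\frac{\Sigma_n}{n(n+1)}\ge\frac{\eps\alpha}3-\frac C{n_0}-C\eps^2\ln n,\qquad n\ge n_0.
\]
Insert this into \eqref{rec}. For large $K$, small $c$ and small $\eps$ we obtain
\[
l_n\ge\eps\alpha n/4,\qquad n_0\le n\le n_1:=\lfloor e^{c/\eps}\rfloor.
\]
The total birth rate in the state $\{x_0,\dots,x_{n-1}\}$ is $r_n:=\eps^{-1}z\,\mathrm{vol}(\La)e^{l_n}$. Therefore
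\begin{equation}\label{sums}
\sum_{n=n_0}^{n_1}\frac n{r_n}\le\frac C\eps,\qquad\sum_{n=n_0}^{n_1}\frac1{r_n}\le Ce^{-\alpha K/4}\le\frac t4,
\end{equation}
where we now fix $K$ large enough for the last inequality as well.

We return to the process. Consider the trajectories which start empty and have exactly $n_0$ births and no deaths in $[0,t/2]$. Along them $|V|\le\bp(K+1)$. So their ordered birthplaces have a sub-probability density of at least
\[
e^{-C/\eps}\frac{(t/2)^{n_0}}{n_0!}\Bigl(\frac{ze^{-\bp(K+1)}}\eps\Bigr)^{n_0}\ge e^{-C'/\eps}\prod_{k<n_0}f(x_k).
\]
In the state $\{x_0,\dots,x_{n-1}\}$, the next jump is a birth with probability $r_n/(r_n+n)\ge e^{-n/r_n}$, and the birthplace has law $q_n$. The holding time is independent of the jump and has mean at most $1/r_n$. By \eqref{sums} and Markov's inequality, the process reaches $n_1$ particles by time $t$ with probability at least $e^{-C/\eps}$. Each of these particles lives beyond time $t$ with probability at least $e^{-t}$. By Jensen's inequality,
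\[
\E(\eps|\ga_t|)^p\ge e^{-C/\eps}(\eps e^{-t}n_1)^p.
\]
This tends to infinity if $p>C/c$.
\end{proof}

\begin{corollary}\label{iff}
For a regular potential the following statements are equivalent.
\begin{enumerate}
\item The potential is stable.
\item For all $R$ and $T$ the process does not explode, and \eqref{mainest} holds for $|\eta|\le c/\eps$, uniformly over $(R,T)$-admissible data.
\item For every cube $\La$ there are $z>0$, $t>0$ and $\rho_0$ with the following property. For $a=z\one_\La$ and small $\eps$ the process does not explode by time $t$, and for each $n$ the integral $\int_{|\eta|=n}\ke_t\,d\la$ stays bounded as $\eps\to0$.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem~\ref{main} gives $1\Rightarrow2$, and local solvability of \eqref{V} gives $2\Rightarrow3$. Statement 3 bounds all moments of $\eps|\ga_t|$. By Theorem~\ref{converse}, it implies statement~1.
\end{proof}

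\subsection{The Vlasov-type equation and the infinite volume}

The only restriction on $z$, $\rho_0$ and $T$ in Theorem~\ref{main} is the boundedness of $\rho_t$. In the main cases this is automatic. Part (b) below uses a localized energy in the spirit of \cite{FD}.

\begin{proposition}\label{global}
Let $z>0$, $0\le\rho_0\in L^\infty$, and $a=z\one_\La$ with any Borel set $\La\subset\R^d$. Suppose that one of the following holds:
\begin{enumerate}
\item[(a)] $\phi\ge0$;
\item[(b)] $\phi$ is regular and superstable;
\item[(c)] $\phi$ is regular and stable, $\La=\R^d$, and $\rho_0$ is periodic with respect to a lattice of full rank.
\end{enumerate}
Then the solution of \eqref{V} exists for all times. In cases (a) and (b), it is bounded on $[0,T]$ in terms of $d,\phi,z,T$ and $\|\rho_0\|_\infty$ only.
\end{proposition}

\begin{proof}
In case (a), $\rho_t\le\max\{z,\|\rho_0\|_\infty\}$. In the other cases it is enough to bound $r_i(t):=\int_{Q_i}\rho_t$ for those $t\le T$ at which the solution exists. Indeed, $|v_t|\le\|\psi\|\sup_ir_i(t)$, and \eqref{V} then bounds $\rho_t$.

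(b) For each $\delta>0$ there is a summable $w>0$ on $\Z^d$ such that
\begin{equation}\label{weight}
\sum_j\psi_{i-j}|w_i-w_j|\le\delta w_i,\qquad i\in\Z^d.
\end{equation}
To see this, choose $L$ so that $\psi':=\psi\one_{\{|\cdot|>L\}}$ has norm at most $\delta/6$, and put
\[
w:=e^{-\theta|\cdot|}*\sum_{n\ge0}(3\psi'/\delta)^{*n}.
\]
Then $\psi'*w\le\delta w/3$, and $|w_i-w_j|\le(e^{\theta L}-1)w_i$ for $|i-j|\le L$. So \eqref{weight} holds for small $\theta>0$.

Extend $w$ to $\R^d$ by the value $w_i$ on $Q_i$, and put
\[
\mathcal E(t):=\frac12\iint\sqrt{w(x)w(y)}\,\phi(x-y)\rho_t(x)\rho_t(y)\,dx\,dy.
\]
As in Lemma~\ref{copos}, superstability gives $\frac12\iint\phi(x-y)f(x)f(y)\,dx\,dy\ge B_0\sum_i(\int_{Q_i}f)^2$ for integrable $f\ge0$. Applying this to truncations of $\sqrt w\rho_t$ yields $\mathcal E\ge B_0\sum_iw_ir_i^2$.

Let $\mu_i(t):=r_i(t)+\int_0^tr_i(s)\,ds$, so that $\dot\mu_i=\int_{Q_i}\bar b_t\ge0$. Since $\bar b_tv_t\le z$ and $|\sqrt{w_iw_j}-w_i|\le|w_i-w_j|$,
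\[
\dot{\mathcal E}\le-2\mathcal E+z\|w\|+\sum_{i,j}\psi_{i-j}|w_i-w_j|\,\dot\mu_i\,r_j.
\]
Integrate, and use $r_j(s)\le\mu_j(t)$ for $s\le t$, $2\mu_i\mu_j\le\mu_i^2+\mu_j^2$, and \eqref{weight}:
\begin{align*}
\mathcal E(t)&\le\mathcal E(0)+zT\|w\|+\delta\sum_iw_i\mu_i(t)^2\\
&\le\mathcal E(0)+zT\|w\|+\delta(1+T)^2B_0^{-1}\sup_{s\le t}\mathcal E(s).
\end{align*}
For $\delta=B_0/(2(1+T)^2)$ this bounds $\mathcal E$, and hence $r_0$. Translating $w$ gives the same bound for every $r_i$.

(c) The solution is periodic by uniqueness. Let $P$ be a period cell and $\mathcal E:=\frac12\int_P\rho_tv_t$. Lemma~\ref{copos}, applied to the restrictions of $\rho_t$ to large cubes, shows that $\mathcal E\ge0$. Hence
\[
\frac d{dt}\Bigl(\mathcal E+\int_P\rho_t\Bigr)\le z\int_P(1+v_t)e^{-v_t}dx\le z\,\mathrm{vol}(P),
\]
which bounds all the $r_i$.
\end{proof}

In cases (a) and (b), therefore, \eqref{mainest} holds for every activity, every bounded $\rho_0$ and every $T$, uniformly in $\La$.

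We now pass to the whole space. Let $\rho_t\ge0$ be a bounded solution of \eqref{V0} on $[0,T]\times\R^d$. For $\La_j:=[-j,j]^d$, let $\mu^j_t$ be the law of $\ga_t$ for the initial density $\one_{\La_j}\rho_0$ and the mean-field boundary condition
\[
a_t=z\one_{\La_j}\exp\{-\phi*(\one_{\La_j^c}\rho_t)\}.
\]
The solution of \eqref{V} is then $\one_{\La_j}\rho_t$. So these data are $(R,T)$-admissible with $R$ independent of $j$. A function on $\Ga$ is called local if it is measurable and depends only on the configuration in a bounded set.

\begin{theorem}\label{infinite}
Assume \eqref{hyp} and let $\eps$ be small. Every subsequence of $(\mu^j)$ has a further subsequence along which, for all $t\le T$, the measures $\mu_t^j$ converge on bounded local functions to a probability measure $\mu_t$ on $\Ga$. For every such limit, $\mu_0$ is Poisson with intensity $\eps^{-1}\rho_0$, and
\begin{equation}\label{FP}
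\mu_t(F)=\mu_0(F)+\int_0^t\mu_s(L_\eps F)\,ds
\end{equation}
for all bounded local $F$, where $L_\eps$ is given by \eqref{gen} with $a\equiv z$. The rescaled correlation functions of $\mu_t$ of orders $n\le c/\eps$ exist and satisfy \eqref{mainest}, with $C,c$ independent of $\eps$.
\end{theorem}

\begin{proof}
Fix $\eps$ and a bounded Borel set $O$. By Proposition~\ref{fluct}, $\E e^{-2V_s(x)}\le C$ uniformly in $j,s,x$. Hence the probability that some candidate in $O$ with $u>K$ is accepted is at most $C_{\eps,O}/K$. On the complementary event, $\ga_t\cap O$ is a subset of a Poisson configuration of intensity at most $\eps^{-1}(R+KT)$. So its law on that event is dominated by $(\eps^{-1}(R+KT))^{|\eta|}d\la$.

Thus the laws of $\ga_t\cap O$ have uniformly integrable densities. They are also uniformly Lipschitz in $t$ in total variation, since the expected jump rate in $O$ is bounded. The Dunford--Pettis theorem, a diagonal argument and Kolmogorov's extension theorem give the limit $\mu_t$. The bounds \eqref{mainest} of order $n$ pass to the limit, since those of order $n+1$ provide uniform integrability; for this we halve $c$.

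Equation \eqref{FP} holds in each $\La_j$ with the corresponding activity, and these activities converge boundedly to $z$. The death part of $L_\eps F$ is local with at most linear growth, so it passes to the limit. For the birth part, note that the $L^1(\mu_s^j)$-distance between $e^{-\eps E(x,\ga)}$ and the bounded local function $\min\{K,e^{-\eps E(x,\ga\cap O)}\}$ is at most
\[
\frac CK+CK\int_{O^c}|\phi(x-y)|\,dy.
\]
This uses only the bounds on the density and on the second moment of $e^{-\eps E(x,\ga)}$. The latter bound passes to $\mu_s$ by the same truncation and monotone convergence, so the estimate holds for $\mu_s$ too. Now let $j\to\infty$, then $O\uparrow\R^d$, and then $K\to\infty$.
\end{proof}

\subsection{Further considerations}\label{further}

\begin{remark}\label{sharp}
The exponent in \eqref{mainest} is optimal. Take $\rho_0=0$ and $a=z\one_\La$, fix $\eps$ and $n\le c/(2\eps)$, and let $t\downarrow0$ in \eqref{repr}. For distinct $s_j$ we have $\sum_jh_{s_j}(x_j)=\eps U(\eta)$. Moreover $v\to0$, and $V'$ vanishes on $[0,t]$ with probability tending to one. The exponentials are bounded in $L^2(\PP)$ by Proposition~\ref{fluct}. Hence
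\[
\ke_t(\eta)/e_\la(\rho_t,\eta)\to e^{-\eps U(\eta)}.
\]
By polarization, a large cube $\La$ carries a probability density $f$ with $\iint\phi(x-y)f(x)f(y)\,dx\,dy\ne0$. Integrating $U$ against $f^{\otimes n}$ shows that $\esssup_{|\eta|=n}|U(\eta)|\ge c'n(n-1)$ over $\eta\subset\La$. So no bound of smaller order than $\eps n^2$ holds uniformly in $t\le T$ for $n\ge2$.
\end{remark}

\begin{remark}\label{compare}
The theorem of \cite{FKK11} is stated in the norm $\|k\|_{\mathcal K_\Theta}:=\esssup_\eta\Theta^{-|\eta|}|k(\eta)|$. Let $\phi\ge0$ and $R_0:=\max\{z,\|\rho_0\|_\infty\}$. Domination by the process without interaction gives $\ke_t(\eta)\le R_0^{|\eta|}$ for all orders, also for the limits in Theorem~\ref{infinite}. Use this bound when $\eps|\eta|^2>1$, and \eqref{mainest} otherwise. For every $z$, every $T$, every $\Theta>R_0$ and small $\eps$ we get
\[
\sup_{t\le T}\bigl\|\ke_t-e_\la(\rho_t)\bigr\|_{\mathcal K_\Theta}\le C_\Theta\,\eps.
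\]

In its range of parameters, \cite{FKK11} gives a constant linear in $t$ and allows initial functions $k_0$ which do not come from states. We claim neither. For states, little is lost by the Poisson assumption. By linearity, \eqref{mainest} extends to mixtures of Poisson states with admissible densities. Conversely, suppose that $k_0\le\Theta^{|\cdot|}$ and that $\eps^{-|\cdot|}k_0$ is a correlation function for all small $\eps$. Then $k_0$ determines a state which is an $\eps$-thinning for all small $\eps$. By Mecke's characterization of Cox processes \cite{Mec}, this state is a mixture of Poisson states, and the bound on $k_0$ shows that their densities are at most $\Theta$.
\end{remark}

It is natural to ask whether superstability in Proposition~\ref{global}(b) can also be weakened to stability. It cannot, even for potentials of finite range.

\begin{example}\label{tree}
Let $d=10$. Write points of $\Z^{10}$ as $(y,n)$, where $y\in\Z^9$ and $n$ is the height, and let $e_1,\dots,e_9$ be the standard basis of $\Z^9$. For all $k$ and all choices of signs put
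\begin{gather*}
J(y,0)=2\quad(|y|\le3),\qquad J(\pm6e_k,\pm1)=2,\\
J(\pm e_k,\pm1)=-1,\qquad J(\pm2e_k,\pm1)=-2^{-1/2},
\end{gather*}
and $J=0$ elsewhere. Let $r=1/10$. Set $\phi(x)=J(i)$ if $J(i)<0$ and $|x-i|\le r$, or if $J(i)=2$ and $|x-i|\le3r$. Set $\phi=0$ elsewhere.

\emph{This potential is stable.} We check that $I(\nu)\ge0$ by shifting mass, as in \cite{MS}. If two distinct atoms of $\nu$ satisfy $\phi(x-x')=2=\phi(0)$, then $I$ is affine under transfer of mass between them. So one of them can be removed without increasing $I$, and we may assume that there is no such pair.

Whenever $\phi(x-x')<0$, draw an arrow of weight $-\phi(x-x')$ from the lower atom to the higher one. Two arrows with a common origin, or with a common end, must have horizontal steps close to $2e_k$ and $-2e_k$ for some $k$. So no three arrows share an origin or an end. A zigzag of three arrows is impossible too, since its extreme atoms would differ by $(\pm6e_k,1)$ up to $3r$. The matrix $\mathsf S$ of weights, with columns indexed by origins and rows by ends, therefore splits into blocks. Each block is a single entry of size at most $1$, or a row or column $(2^{-1/2},2^{-1/2})$. Thus $\mathsf S$ is a contraction in $\ell^2$, and $I(\nu)=2\langle\nu,\nu\rangle-2\langle\nu,\mathsf S\nu\rangle\ge0$.

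\emph{The volumes.} Grow a tree downwards from one vertex, in stages indexed by $j=M-1,\dots,0$ and, for each $j$, by $k=1,\dots,9$. At stage $(j,k)$ attach to each current leaf $(y,n)$ the two chains
\[
(y\pm(s+1)e_k,\ n-s),\qquad1\le s\le4^{j+2}-1.
\]
On two sister chains, vertices of equal height are at distance at least $4$, and vertices of adjacent heights are at an odd distance of at least $5$. Their descendants stay more than $20$ apart. So $J(i-i')\ne0$ for distinct vertices only along the edges of the tree.

Place the final leaves at height $0$, and let $N$ be the height of the root. Let $h_n^2$ be the number of leaves descending from a vertex of height $n$, so that $h_0=1$. For $n\le N$ this number does not depend on $M$, and $h_n\asymp(n+1)^{9/4}$. Let $\La^M$ be the union of the cubes of side $r$ centred at the vertices.

\emph{The solution.} Take $a=z\one_{\La^M}$ and $\rho_0=0$. By symmetry, the mass of $\rho_t$ in a cube depends only on its height $n$; write it as $h_nu_n(t)$. With $\zeta:=zr^{10}$ and $u_{-1}=u_{N+1}=0$, equation \eqref{V} becomes
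\[
\dot u_n+u_n=\zeta h_n^{-1}\exp\{h_n(u_{n-1}-2u_n+u_{n+1})\},\qquad0\le n\le N.
\]
This system is cooperative, so the comparison principle applies. The numbers $g_n:=\sum_{j>n}(j-n)h_j^{-1}\ln h_j$ are finite and non-increasing, and their second differences are $h_n^{-1}\ln h_n$. Put $T:=2g_0+2$ and
\[
\underline u_n(t):=t\Bigl(1-\frac n{N+1}\Bigr)+g_n-g_0,\qquad0\le n\le N,\ t\le T.
\]
Then $\underline u_n(0)\le0$. For $\underline u$, the left-hand side of the system is at most $1+T$. The right-hand side is at least $\zeta$ if $n\ge1$, and at least $\zeta e^{-3T}$ if $n=0$. So $\underline u$ is a subsolution once $\zeta\ge(1+T)e^{3T}$. For $n=\lfloor N/2\rfloor$ we get $u_n(T)\ge1$. Hence
\[
\|\rho_T\|_\infty\ge h_{\lfloor N/2\rfloor}\to\infty,\qquad M\to\infty,
\]
with $z$ and $T$ fixed. On a union of well separated translates of the sets $\La^M$, the solution with zero initial density leaves $L^\infty$ no later than at time $T$.
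\end{example}

Two questions remain open. We do not know whether a stable potential can produce such a blow-up for $\La=\R^d$ and non-periodic bounded data. Nor have we shown, for potentials of both signs, that the limit in Theorem~\ref{infinite} is independent of the subsequence.

\begin{thebibliography}{99}

\bibitem{CGGK} J.~T. Cox, A.~Gandolfi, P.~S. Griffin, H.~Kesten, Greedy lattice animals I: upper bounds, \emph{Ann. Appl. Probab.} 3 (1993).

\bibitem{FKKoz} D.~Finkelshtein, Yu.~Kondratiev, Yu.~Kozitsky, Glauber dynamics in continuum: a constructive approach to evolution of states, arXiv:1104.2250.

\bibitem{FKK10} D.~Finkelshtein, Yu.~Kondratiev, O.~Kutoviy, Vlasov scaling for stochastic dynamics of continuous systems, arXiv:1002.4698.

\bibitem{FKK11} D.~Finkelshtein, Yu.~Kondratiev, O.~Kutoviy, Vlasov scaling for the Glauber dynamics in continuum, arXiv:1002.4762.

\bibitem{FKK12} D.~Finkelshtein, Yu.~Kondratiev, O.~Kutoviy, Semigroup approach to birth-and-death stochastic dynamics in continuum, arXiv:1109.5094.

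\bibitem{FKO} D.~Finkelshtein, Yu.~Kondratiev, M.~J. Oliveira, Glauber dynamics in the continuum via generating functionals evolution, arXiv:1105.2721.

\bibitem{FrK} M.~Friesen, O.~Kutoviy, Evolution of states and mesoscopic scaling for two-component birth-and-death dynamics in continuum, arXiv:1608.06560.

\bibitem{FD} J.~Fritz, R.~L. Dobrushin, Non-equilibrium dynamics of two-dimensional infinite particle systems with a singular interaction, \emph{Comm. Math. Phys.} 57 (1977).

\bibitem{GK} N.~L. Garcia, T.~G. Kurtz, Spatial birth and death processes as solutions of stochastic equations, \emph{ALEA} 1 (2006).

\bibitem{KL} C.~Kipnis, C.~Landim, \emph{Scaling Limits of Interacting Particle Systems}, Springer, 1999.

\bibitem{LaP} G.~Last, M.~Penrose, \emph{Lectures on the Poisson Process}, Cambridge University Press, 2017.

\bibitem{LeP} J.~L. Lebowitz, O.~Penrose, Rigorous treatment of the van der Waals--Maxwell theory of the liquid-vapor transition, \emph{J. Math. Phys.} 7 (1966).

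\bibitem{Mec} J.~Mecke, Eine charakteristische Eigenschaft der doppelt stochastischen Poissonschen Prozesse, \emph{Z. Wahrsch. Verw. Gebiete} 11 (1968).

\bibitem{MS} T.~S. Motzkin, E.~G. Straus, Maxima for graphs and a new proof of a theorem of Tur\'an, \emph{Canad. J. Math.} 17 (1965).

\bibitem{PPS} T.~Paul, M.~Pulvirenti, S.~Simonella, On the size of chaos in the mean field dynamics, arXiv:1708.07701.

\bibitem{Rue} D.~Ruelle, Superstable interactions in classical statistical mechanics, \emph{Comm. Math. Phys.} 18 (1970).

\bibitem{Szn} A.-S. Sznitman, Topics in propagation of chaos, in \emph{Lecture Notes in Math.} 1464, Springer, 1991.

\bibitem{Wu} L.~Wu, A new modified logarithmic Sobolev inequality for Poisson point processes and several applications, \emph{Probab. Theory Related Fields} 118 (2000).

\end{thebibliography}

\end{document}
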